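\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\cA{{\mathcal A}}\def\cB{{\mathcal B}}\def\cC{{\mathcal C}}\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}\def\cF{{\mathcal F}}\def\cG{{\mathcal G}}\def\cH{{\mathcal H}}
\def\cI{{\mathcal I}}\def\cJ{{\mathcal J}}\def\cS{{\mathcal S}}
\def\E{\mathbb{E}}\def\Pr{\mathbb{P}}
\def\e{\varepsilon}\def\l{\lambda}\def\s{\sigma}\def\om{\omega}
\def\sm{\setminus}\def\es{\emptyset}

\begin{document}
\title{The exact outcome of the intersecting family process\\ in the critical window}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $k=\Theta(n^{1/3})$, Bennett, Frieze, Newman and Pegden placed the outcome of the random intersecting family process between two families of asymptotically equal size. We identify the outcome exactly and give its distribution up to an error $\Theta(1/k)$ in total variation. We also find how long the process takes to decide its outcome. In particular, for no fixed $M$ do the first $n^M$ edges determine it with high probability, which confirms a suspicion of those authors.
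\end{abstract}

\section{Introduction}

The intersecting family process of Bohman, Cooper, Frieze, Martin and Ruszink\'o \cite{BCFMR} builds a maximal intersecting family $\cI_k\subseteq\binom{[n]}{k}$ one edge at a time. Given $\cH_r=(E_1,\ldots,E_r)$, the edge $E_{r+1}$ is chosen uniformly from the unused $k$-sets that meet all of $E_1,\ldots,E_r$. The process stops when no such set remains. By the Erd\H{o}s--Ko--Rado theorem \cite{EKR}, for $k<n/2$ the largest possible outcome is a \emph{star}, the family of all $k$-sets through one vertex. The threshold for this outcome is $k=n^{1/3}$.

\begin{theorem}[\cite{BCFMR}]\label{old1}
If $k=c_nn^{1/3}<n/2$ and $c_n\to c\in[0,\infty]$, then the probability that $\cI_k$ is a star tends to $1/(1+c^3)$.
\end{theorem}

Above the threshold, for $n^{1/3}\ll k\ll n^{5/12}$, Bohman, Frieze, Martin, Ruszink\'o and Smyth \cite{BFMRS} showed that with high probability (w.h.p.) $\cI_k$ consists of some exceptional edges together with all sets that meet them and contain a certain vertex. The critical window $k=\Theta(n^{1/3})$ is more complicated. Patk\'os \cite{Pat} found the limiting probability of a Hilton--Milner family there. The strongest result is that of Bennett, Frieze, Newman and Pegden. Let $r_0$ be the first step at which some vertex has degree three.

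\begin{theorem}[\cite{BFNP}]\label{old2}
Let $k=\lfloor cn^{1/3}\rfloor$ and $\om\to\infty$. W.h.p.\ the first $\om$ edges determine an intersecting family $\cS$ of sets of degree-two vertices of $\cH_{r_0-1}$ such that $\cI^*\subseteq\cI_k\subseteq\cI^{**}$ and $|\cI^{**}\sm\cI^*|=o(|\cI^*|)$, where
\begin{align*}
\cI^*&=\cH_{r_0-1}\cup\{E: E\text{ meets }E_1,\ldots,E_{r_0-1}\text{ and contains a member of }\cS\},\\
\cI^{**}&=\cH_{r_0-1}\cup\{E: E\text{ meets }E_1,\ldots,E_{r_0-1}\text{ and every member of }\cS\}.
\end{align*}
\end{theorem}

They also found the asymptotic size of $\cI_k$ and the limit law of $r_0$, and described $\cS$ by a random process on matchings. They left open where $\cI_k$ lies between $\cI^*$ and $\cI^{**}$, and they suspected that the first few edges do not decide this. We settle both questions.

A \emph{frame} of length $r$ is a sequence $H=(E_1,\ldots,E_r)$ of distinct, pairwise intersecting $k$-sets such that no vertex lies in three of them and the set $J$ of vertices lying in two has size at most $r^2$. It is \emph{simple} if any two of its members share exactly one vertex. We regard a vertex of $E_i\cap E_j$ as an edge $ij$. Then $J$ is a multigraph on $[r]$, and for a simple frame it is $K_r$. Graphs are identified with their edge sets, so two graphs \emph{meet} if they share an edge. For a family $\cA$ of subgraphs of $J$, put
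\[
\cJ(H,\cA)=H\cup\Big\{E\in\tbinom{[n]}k: E\cap J\in\cA\text{ and }E\text{ meets }E_1,\ldots,E_r\Big\}.
\]
If a graph $T$ has $v(T)$ non-isolated vertices, its \emph{excess} is
\[
x(T)=2|T|-v(T)=\sum_i(\deg_T(i)-1)^+ .
\]
The graphs of excess zero are the matchings. We write $\cA_{\le j}$ for the set of members of $\cA$ with excess at most $j$.

For $w>0$ we define a random pair $(t,\cF)$ as follows. Let $Z_r=\sum_Mw^{|M|}$, where the sum is over all matchings of $K_r$, including the empty one.
\begin{enumerate}[(i)]
\item Choose an integer $t\ge2$ with $\Pr(t\ge r)=\prod_{i=1}^{r-1}Z_i^{-1}$.
\item Give each nonempty $T\subseteq K_t$ an independent exponential variable $\xi_T$ of rate $w^{|T|}$. List these graphs in order of increasing excess, breaking ties by increasing $\xi_T$.
\item Go through the list, and keep each graph that meets all the graphs kept before it. Let $\cF$ be the family of kept graphs.
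\end{enumerate}
Thus $\cF$ is a maximal intersecting family of subgraphs of $K_t$. Our main result is the following.

\begin{theorem}\label{main}
Fix $L>1$ and suppose that $w=n/k^3$ lies in $[1/L,L]$.
\begin{enumerate}[(a)]
\item With probability $1-O(1/k)$, the sequence $\cH_{r_0-1}$ is a simple frame and
\[
\cI_k=\cJ(\cH_{r_0-1},\cG)
\]
for a maximal intersecting family $\cG$ of subgraphs of $K_{r_0-1}$.
\item The total variation distance between $(r_0-1,\cG)$ and $(t,\cF)$ is $O(1/k)$.
\item Given $(t,\cF)$, let $H$ be a uniformly random simple frame of length $t$. The total variation distance between $\cI_k$ and $\cJ(H,\cF)$ is $\Theta(1/k)$.
\end{enumerate}
\end{theorem}

In (b) the family $\cG$ may be defined arbitrarily when (a) fails. The same goes for $\cJ(H,\cF)$ in (c) when $t$ is too large for a frame to exist. The family $\cS$ of Theorem \ref{old2} is w.h.p.\ $\cG_{\le0}$, so that theorem describes the first level of the list in (ii). Inclusion--exclusion now gives the exact size of $\cI_k$.

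\begin{corollary}
On the event in Theorem \ref{main}(a), with $r=r_0-1$,
\[
|\cI_k|=|\{i\le r:E_i\cap J\notin\cG\}|+\sum_{T\in\cG}\sum_{\ell=0}^{r-v(T)}(-1)^\ell\binom{r-v(T)}{\ell}\binom{n-\binom r2-\ell(k-r+1)}{k-|T|}.
\]
\end{corollary}

The appendix gives the law of $(t,\cF)$ as an explicit finite sum and characterises its support. It also shows that every maximal intersecting family on a finite set occurs in the description of $\cI_k$ with probability bounded away from zero.

\begin{example}
Let $t=9$ and take three vertex-disjoint paths $\{e_i,f_i\}$, $i=1,2,3$, with two edges each. With positive probability the list begins with the matchings $e_1e_2e_3$, $e_1f_2f_3$, $f_1e_2f_3$ and $f_1f_2e_3$. Every matching in $\cF$ then contains one of these four, and so it meets all three paths. Any one of the paths can be kept at excess one, and this excludes the other two. For such an outcome $\cI^*\subsetneq\cI_k\subsetneq\cI^{**}$.
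\end{example}

Our second result says when the outcome is decided. Let $\tau$ be the first step at which the $k$-sets meeting $E_1,\ldots,E_\tau$ are exactly the members of $\cI_k$. Let
\[
\pi(m)=\max_\Phi\Pr\big(\Phi(E_1,\ldots,E_m)=\cI_k\big)
\]
be the best chance of guessing $\cI_k$ from the first $m$ edges. Finally, let $h(\cA)$ be the largest excess of an inclusion-minimal member of $\cA$.

\begin{theorem}\label{time}
Let $k/n^{1/3}\to c\in(0,\infty)$, and define $(t,\cF)$ with $w=c^{-3}$.
\begin{enumerate}[(a)]
\item If $\om\to\infty$, then w.h.p.\ $k^{h(\cG)+1}/\om\le\tau\le\om k^{h(\cG)+1}\log n$. Hence $\log\tau/\log k$ converges in distribution to $h(\cF)+1$.
\item If $j\ge0$ is a fixed integer and $k^j\ll m\ll k^{j+1}$, then
\[
\pi(m)\to\pi_j:=\E\max_{\cA}\Pr(\cF=\cA\mid t,\cF_{\le j}).
\]
\item We have $\pi_0<\pi_1<\pi_2<\cdots$ and $\pi_j\to1$. The random variable $h(\cF)$ is unbounded.
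\end{enumerate}
\end{theorem}

So $n^{\om}$ edges determine $\cI_k$ w.h.p.\ for any $\om\to\infty$, while $\limsup\pi(n^M)<1$ for every fixed $M$. New information about $\cI_k$ appears at each of the scales $k,k^2,k^3,\ldots$.

Several ingredients come from \cite{BFNP}. These are the passage to matchings of a complete graph, the law of $t$, the excess (the negative of their function $\chi$), and the idea of eliminating a set $E$ by picking a vertex from each $E_i\sm E$. Lemma \ref{count} is a version of counts in \cite{BCFMR,BFNP}. The main new step is Lemma \ref{key}. It shows that from step $r_0$ to the very end, the acceptance of a set depends only on its trace on $J$. Its proof compares two traces at a time, and their rates cancel, so one estimate covers all time scales. The only outside result that we use is the theorem of Jamison \cite{Jam} and of Brouwer and Schrijver \cite{BS} on affine blocking sets, which is needed for Theorem \ref{time}(c).

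We prove Theorem \ref{main} in Section \ref{sec2} and Theorem \ref{time} in Section \ref{sec3}. Section \ref{sec4} lists what remains open.

\section{Proof of Theorem \ref{main}}\label{sec2}

Put $\e=k^2/n$ and $R=\lceil\sqrt{\log n}\,\rceil$. Then $\e=1/(wk)=\Theta(1/k)$ and $k/n=w\e^2$. In this section implicit constants depend only on $L$, and $n$ is large. Non-simple frames are needed only for the lower bound in (c).

\subsection{Counting extensions of a frame}

Fix a frame $H=(E_1,\ldots,E_r)$ with $1\le r\le R$. Let $P_i=E_i\sm J$ and $P=\bigcup_iP_i$. The sets $P_i$ are disjoint and $k-r^2\le|P_i|\le k$. A \emph{candidate} is a $k$-set $E\notin H$ that meets every member of $H$, and its \emph{type} is $E\cap J$. Let $\cC_T$ be the set of candidates of type $T$, and put
\[
N_T=|\cC_T|,\qquad \l=\e^r\binom nk .
\]

\begin{lemma}\label{count}
Let $T\subseteq J$ and let $F$ be uniform in $\cC_T$.
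\begin{enumerate}[(a)]
\item $N_T=(1+O(r^4/k))\,\l\, w^{|T|}\e^{x(T)}$. In particular $N_T\ge2^{k/2}$.
\item $\Pr(z\in F)\le2/k$ for $z\in P$, and $\Pr(z\in F)\le2k/n$ for $z\notin P\cup J$.
\item If $T=\es$, then with probability $1-O(r/k)$ the set $F$ meets each $E_i$ in exactly one vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
The number of $k$-sets whose trace on $J$ is $T$ is
\[
\binom{n-|J|}{k-|T|}=(1+O(r^4/k))\Big(\frac kn\Big)^{|T|}\binom nk .
\]
Choose $F'$ uniformly among them. Let $U=\{i:E_i\cap T=\es\}$, so that $u:=|U|=r-v(T)$. Put $X_i=|F'\cap P_i|$ and $Y=\prod_{i\in U}X_i$. Then $F'$ meets every $E_i$ if and only if $Y\ge1$. With $(a)_u$ denoting the falling factorial,
\[
\E Y=\frac{(k-|T|)_u}{(n-|J|)_u}\prod_{i\in U}|P_i|=(1+O(r^3/k))\e^u .
\]
Counting one more vertex of $F'\cap P_i$ in the same way gives
\begin{equation}\label{extra}
\E[(X_i-1)Y]\le2\e\,\E Y\quad(i\in U),\qquad \E[X_iY]\le2\e\,\E Y\quad(i\notin U).
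\end{equation}
Since $Y\mathbf 1_{Y\ge2}\le\sum_{i\in U}(X_i-1)Y$, we obtain
\[
(1-2r\e)\E Y\le\Pr(Y=1)\le\Pr(Y\ge1)\le\E Y .
\]
Also $(k/n)^{|T|}\e^u=\e^rw^{|T|}\e^{x(T)}$. The resulting count is at least $\binom nkn^{-O(r^2)}\ge 2^{2k/3}$, so removing the members of $H$ has a negligible effect. This proves (a) and (c).

By \eqref{extra}, $\E[X_i\mid Y\ge1]\le1+o(1)$ for every $i$. The vertices of $P_i$ are interchangeable, and so are the vertices outside $P\cup J$, of which there are at least $n-rk$. This gives (b).
\end{proof}

\subsection{The first $r_0$ steps: generating $t$ and $\cF$}

We use the standard embedding in continuous time. Each $k$-set \emph{rings} at the points of its own Poisson process of rate one. A ring is \emph{accepted} if the set meets all the sets accepted earlier. The distinct accepted sets, in order of first acceptance, have the law of $E_1,E_2,\ldots$.

Condition on the history up to the acceptance of $E_r$, where $r\le R$, and suppose that $H=\cH_r$ is a frame. Reset the time to zero. From now on only the rings of candidates matter. Let $\s_T$ be the time of the first ring in $\cC_T$. The $\s_T$ are independent exponential variables with rates $N_T$, and $E_{r+1}$ is the first candidate to ring. List the nonempty $T\subseteq J$ by increasing $\s_T$, and apply the greedy rule (iii) to this list. Call the result $\cG$. When $J\neq\es$ it is a maximal intersecting family of subsets of $J$, and so it is closed under taking supersets.

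\begin{lemma}\label{order}
Suppose that $\cH_r$ is a simple frame and $r\le R$. Conditionally on $\cH_r$, the following hold.
\begin{enumerate}[(a)]
\item $\cH_{r+1}$ is a simple frame with probability $(1+\delta_r)/Z_r$, where $|\delta_r|\le\min\{1,e^{O(r^2)}/k\}$.
\item The probability that $E_{r+1}$ has nonempty type is within $e^{O(r^2)}/k$ of $1-1/Z_r$. This event is independent of the order of the $\s_T$, $T\ne\es$.
\item This order can be coupled with the order in (ii), for $t=r$, so that they differ with probability at most $e^{O(r^2)}/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{count}(a), the types that are matchings contribute $(1+O(r^4/k))\l Z_r$ to $\sum_TN_T$. The other types contribute at most $\l e^{O(r^2)}/k$. Together with Lemma \ref{count}(c), this gives (a) and the estimate in (b). The independence in (b) holds because the order of independent exponential variables is independent of their minimum.

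For (c), put $\xi_T=N_T\s_T/w^{|T|}$. These are independent exponential variables with rates $w^{|T|}$. If $x(T)=x(T')$, then
\[
\s_T/\s_{T'}=(1+O(r^4/k))\,\xi_T/\xi_{T'} .
\]
The density of $\log(\xi_T/\xi_{T'})$ is at most $1/4$, so the two orders disagree on this pair with probability $O(r^4/k)$. If $x(T)<x(T')$, they disagree with probability
\[
\Pr(\s_{T'}<\s_T)\le N_{T'}/N_T\le e^{O(r^2)}/k.
\]
There are at most $4^{r^2}$ pairs.
\end{proof}

Let $a_r$ be the probability that $\cH_r$ is a simple frame, and let $b_r=\Pr(t\ge r)$. The numbers $\delta_i$ do not depend on the frame, by symmetry. So $a_r=b_r\prod_{i<r}(1+\delta_i)$, and for $r\le R$,
\begin{equation}\label{ab}
a_r\le2^rb_r,\qquad |a_r-b_r|\le b_re^{O(r^2)}/k .
\end{equation}
Counting matchings of size $\ell=\lfloor i/2\rfloor$ gives $Z_i\ge w^\ell\ell!$. Hence $b_r\le\exp\{-\frac14r^2\log r+O(r^2)\}$, and so
\begin{equation}\label{tail}
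\sum_{r}b_re^{O(r^2)}=O(1),\qquad \Pr(t>R)=o(1/k).
\end{equation}

Let $\cE_r$ be the event that $\cH_r$ is a simple frame and $E_{r+1}$ has nonempty type. On this event $r_0=r+1$, so the events $\cE_r$ are disjoint. On $\cE_r$ we take $\cG$ to be the family defined above from $\cH_r$. Lemma \ref{order}, \eqref{ab} and \eqref{tail} give
\begin{equation}\label{tv}
\sum_{r\le R}\sum_{\cA}\big|\Pr(\cE_r,\ \cG=\cA)-\Pr(t=r,\ \cF=\cA)\big|\le\sum_{r\le R}b_re^{O(r^2)}/k=O(1/k).
\end{equation}
In particular, $\bigcup_{r\le R}\cE_r$ has probability $1-O(1/k)$.

\subsection{From step $r_0$ to the end}

Let $H=\cH_r$ be a frame. We call the rest of the process \emph{regular} if a ring of a candidate is accepted exactly when its type lies in $\cG$. Every set rings eventually, so regularity implies $\cI_k=\cJ(H,\cG)$.

For a candidate $E$ and a nonempty $T\subseteq J\sm E$, let $\cD_T(E)$ be the set of candidates that contain $T$ and are disjoint from $E$. Put $D_T(E)=|\cD_T(E)|$.

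\begin{lemma}\label{key}
Suppose that $\cH_r$ is a frame and $r\le R$. Conditionally on $\cH_r$, the probability that $E_{r+1}$ has nonempty type and the process is not regular is at most $e^{O(r^2)}/k$.
\end{lemma}

\begin{proof}
Suppose that this event occurs, and consider the first ring that violates regularity. Let $E$ be the set that rings and let $T'$ be its type. All the candidates accepted so far have types in $\cG$, so a ring with type in $\cG$ would be accepted. Therefore $T'\notin\cG$, and $E$ is accepted.

There is a $T\in\cG$ with $T\cap T'=\es$ and $\s_T<\s_{T'}$. For $T'\ne\es$ this follows from the greedy rule, and for $T'=\es$ we take the type of $E_{r+1}$. Since $\cG$ is closed upwards, all rings of candidates containing $T$ were accepted before the violation. So the following three events hold:
\begin{enumerate}[(1)]
\item $\s_T<\s_{T'}$;
\item the set that rings at time $\s_T$ meets $E$;
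\item after time $\s_T$, the set $E$ rings before any member of $\cD_T(E)$ does.
\end{enumerate}
Now fix $T$ and $E$, and let $\theta_T(E)$ be the proportion of members of $\cC_T$ that meet $E$. The set that rings at time $\s_T$ is uniform in $\cC_T$ and independent of $\s_T$ and $\s_{T'}$. By the strong Markov property at $\s_T$, the probability that (1)--(3) all hold is
\begin{equation}\label{three}
\frac{N_T}{N_T+N_{T'}}\cdot\theta_T(E)\cdot\frac1{1+D_T(E)} .
\end{equation}
We sum this over $T$ and $E$. Call $E$ \emph{light} if $|E\cap P|\le k/10$, and \emph{heavy} otherwise.

A member of $\cC_T$ can meet $E$ only outside $J$. So Lemma \ref{count}(b) gives
\[
\theta_T(E)\le2|E\cap P|/k+2\e .
\]
If $E$ is light, then $\theta_T(E)\le1/2$ and hence $D_T(E)\ge N_T/2$. In this case \eqref{three} is at most $2\theta_T(E)/N_{T'}$. By Lemma \ref{count}(b) again, the average of $|E\cap P|$ over $E\in\cC_{T'}$ is at most $2r$. So the light sets of type $T'$ contribute $O(r/k)$ for each $T$. There are at most $3^{r^2}$ disjoint pairs $(T,T')$, and the total contribution of light sets is at most $e^{O(r^2)}/k$.

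The number of heavy sets is at most
\[
2^k(rk/n)^{k/10}\binom nk\le e^{-k}\binom nk .
\]
Let $E$ be one of them. Since $E\notin H$, we can pick $z_i\in E_i\sm E$ for every $i$. The set $Q=T\cup\{z_1,\ldots,z_r\}$ is disjoint from $E$ and has size at most $2r^2$. Every $k$-set that contains $Q$ and avoids $E$ lies in $\cD_T(E)$; it is not in $H$ because $E$ meets all members of $H$. A uniform $k$-set contains $Q$ with probability at least $n^{-2r^2}$, and given this it avoids $E$ with probability $1-O(\e)$. Thus $D_T(E)\ge\frac12n^{-2r^2}\binom nk$. The heavy sets therefore contribute at most $2^{r^2+1}n^{2r^2}e^{-k}=o(1/k)$.
\end{proof}

By Lemma \ref{key}, \eqref{ab} and \eqref{tail}, the probability that some $\cE_r$ with $r\le R$ occurs and the process is then not regular is at most
\[
\sum_{r\le R}a_re^{O(r^2)}/k=O(1/k).
\]
Together with \eqref{tv}, this proves parts (a) and (b) of Theorem \ref{main}.

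We can now explain why $\cS=\cG_{\le0}$ w.h.p. In \cite{BFNP}, $\cS$ is the family of matchings that meet $E_{r_0},\ldots,E_m$, taken at the first $m$ for which this family is intersecting. If the process is regular then this family contains $\cG_{\le0}$. By (b), $\cG_{\le0}$ is w.h.p.\ maximal among intersecting families of matchings, so the two are equal.

\subsection{The distance in total variation}

Apply an independent uniformly random permutation to $[n]$. This does not change the law of $\cI_k$. It turns a simple frame into a uniformly random simple frame of the same length, independent of $\cG$. So (a) and (b) give the upper bound in (c).

For the lower bound, note that $|E_1\cap E_2|=2$ with probability $(1+o(1))\e/2$. Condition on this. For a frame of bounded length, Lemma \ref{count}(a) gives $\sum_TN_T=O(\l)$, so each type of excess zero is chosen next with probability $\Omega(1)$. Hence, with probability $\Omega(1)$, the following happen:
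\begin{itemize}
\item each of $E_3$ and $E_4$ has empty type and meets every earlier edge in exactly one vertex;
\item $E_5$ has type $\{z\}$ with respect to the frame $\cH_4$, where $E_3\cap E_4=\{z\}$.
\end{itemize}
In this case the greedy family for $\cH_4$ consists of all types that contain $z$. Lemma \ref{key} with $r=4$ now shows that, with probability $\Omega(1/k)$, the family $\cI_k$ has the following property:
\begin{quote}
$(*)$ for some vertex $z$, exactly two members avoid $z$, and these two members share exactly two vertices.
\end{quote}
If $t\le R$, then $\cJ(H,\cF)$ does not have property $(*)$. Indeed, if some $T\in\cF$ avoids $z$, then by Lemma \ref{count} most of the at least $2^{k/2}$ members of $\cC_T$ avoid $z$. Otherwise, the members that avoid $z$ all belong to $H$, and any two of them share exactly one vertex. Since $\Pr(t>R)=o(1/k)$, the distance in (c) is $\Omega(1/k)$. This completes the proof of Theorem \ref{main}.

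\section{Proof of Theorem \ref{time}}\label{sec3}

Each probability $\Pr(t=r,\cF=\cA)$ is a continuous function of $w$, and whether it vanishes does not depend on $w$ (see Proposition \ref{law}). So $(r_0-1,\cG)$ converges in distribution to the pair $(t,\cF)$ with $w=c^{-3}$. In particular $r_0$ is tight.

For parts (a) and (b) we may therefore fix $r\ge2$, condition on a simple frame $\cH_r$, and then condition on $\cE_r$. Given $\cH_r$, the event $\cE_r$ has probability bounded away from zero. So events that hold w.h.p.\ given $\cH_r$ continue to do so. Implicit constants may now depend on $r$, and time is measured from the acceptance of $E_r$.

W.h.p.\ the process is regular and $\cG$ contains a matching. Candidates ring at total rate $O(\l)$, and those of any given matching type ring at rate $\Theta(\l)$. As $N_T\ge2^{k/2}$, w.h.p.\ no candidate rings twice among polynomially many rings. Thus, for any $s$ with $1\ll\l s\le n^{O(1)}$,
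\begin{equation}\label{clock}
\text{w.h.p.\ the number of edges accepted by time $s$ is }\Theta(\l s).
\end{equation}

\subsection{The hitting time $\tau$}

We may assume that $\om\le\log n$. Let $E$ be a candidate, let $T\subseteq J\sm E$ be nonempty, and put $a=a(E)=\min_i|E_i\sm E|\ge1$. We claim that
\begin{equation}\label{D}
D_T(E)=\Omega\big(a\l k^{-x(T)-1}\big).
\end{equation}
For $T\subseteq S\subseteq J\sm E$, let $U(S)=\{i:E_i\cap S=\es\}$. Consider the $k$-sets made up of $S$, one vertex of $P_i\sm E$ for each $i\in U(S)$, and further vertices outside $E\cup P\cup J$. They lie in $\cD_T(E)$, and their number is
\begin{equation}\label{prod}
\Theta\Big(\l k^{-x(S)}\prod_{i\in U(S)}\frac{|P_i\sm E|}{k}\Big).
\end{equation}
The sets $P_i$ are disjoint and have size $k-O(1)$, so at most one index $i$ has $|P_i\sm E|<k/3$. There are three cases.
\begin{itemize}
\item If $U(T)$ contains no such index, take $S=T$ and use $a\le k$.
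\item If $U(T)$ contains such an index $i$ and $P_i\not\subseteq E$, take $S=T$ and use $|P_i\sm E|\ge\max\{1,a-r\}\ge a/(r+1)$.
\item If $i\in U(T)$ and $P_i\subseteq E$, then $a<r$ and there is an $e\in(E_i\cap J)\sm E$. Take $S=T\cup\{e\}$. Then $i\notin U(S)$ and $x(S)\le x(T)+1$.
\end{itemize}
In each case \eqref{prod} gives \eqref{D}.

At most $rn^{2a}$ candidates have $a(E)=a$. By \eqref{D}, the expected number of pairs $(T,E)$ for which no member of $\cD_T(E)$ rings by time $\om k^{x(T)+1}(\log n)/\l$ is at most
\[
2^{r^2}\sum_{a\ge1}rn^{2a}e^{-\Omega(a\om\log n)}=o(1).
\]
Suppose that there is no such pair and that the process is regular. A candidate $E$ whose type is not in $\cG$ avoids some minimal member $T$ of $\cG$, and every ring in $\cD_T(E)$ is accepted. So by time $\om k^{h(\cG)+1}(\log n)/\l$, every set outside $\cI_k$ is disjoint from an accepted edge. There are only finitely many possible values of $h(\cG)$, so \eqref{clock} gives $\tau=O(\om k^{h(\cG)+1}\log n)$ w.h.p.

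For the lower bound, put $s_T=k^{x(T)+1}/(\om\l)$. The expected number of rings of type $T$ by time $s_T$ is $O(k/\om)$. So w.h.p.\ there are at most $k/2$ of them, for every $T$. Let $T$ be a minimal member of $\cG$ with $x(T)=h(\cG)$. Then $J\sm T\notin\cG$, but $J\sm T$ meets every member of $\cG$ other than $T$.

Start with $J\sm T$. Add one vertex outside $J$ from each $E_i$, and one from each set of type $T$ that has rung by time $s_T$. Complete this to a $k$-set $E$ using vertices outside $P\cup J$. Then $E$ is a candidate of type $J\sm T$. If the process is regular, $E$ meets all the edges accepted by time $s_T$, and yet $E\notin\cI_k$. By \eqref{clock}, $\tau=\Omega(k^{h(\cG)+1}/\om)$ w.h.p. Since $\om\to\infty$ is arbitrary, the implicit constants can be dropped. This proves (a).

\subsection{Guessing $\cI_k$ from the first $m$ edges}

Modify the process after step $r$ so that a ring of a candidate is accepted exactly when its type lies in $\cG$. Whether a type lies in $\cG$ is known at its first ring, so this rule depends only on the past. By Lemma \ref{key} the two processes w.h.p.\ coincide. The modification therefore changes $\pi(m)$ by $o(1)$.

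Let $s$ be the stopping time at which $E_m$ is accepted. By \eqref{clock}, w.h.p.\ $k^j\ll\l s\ll k^{j+1}$. The rate of $\s_T$ is $\Theta(\l k^{-x(T)})$. So w.h.p.\ the types that have rung by time $s$ are exactly those of excess at most $j$. On this event, $\cG_{\le j}$ is the set of types of $E_{r+1},\ldots,E_m$.

Given the history up to $s$, the remaining waiting times of the other types are independent exponential variables with rates $N_T$. By the proof of Lemma \ref{order}(c), their order is within $o(1)$ in total variation of the order in (ii). Thus w.h.p.\ the conditional law of $\cG$, given the history, is within $o(1)$ of the law of $\cF$ given $t=r$ and $\cF_{\le j}=\cG_{\le j}$. The latter law is a function of $E_1,\ldots,E_m$. So the same approximation holds when we condition on these edges alone.

The map $\cA\mapsto\cJ(\cH_r,\cA)$ is injective, so guessing $\cI_k$ is the same as guessing $\cG$. The best guess is the most likely value. Averaging over $r$ and $\cG_{\le j}$ proves (b).

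\subsection{Every level matters}

The theorem of Jamison \cite{Jam} and of Brouwer and Schrijver \cite{BS} says that a set of points meeting every line of the affine plane $AG(2,q)$ has at least $2q-1$ elements.

\begin{lemma}\label{plane}
Let $j\ge1$. With positive probability, $K_t$ contains two edge-disjoint graphs $A$ and $B$ of excess $j$, each of which meets every member of $\cF_{\le j-1}$.
\end{lemma}

\begin{proof}
Take a prime $q>j$ and a point $z$ of the projective plane $PG(2,q)$. The lines through $z$ split the other points into $q+1$ classes of size $q$. Represent these points by edges of a large complete graph $K_r$, with different classes on disjoint vertex sets. Let two of the classes, $A$ and $B$, each consist of a copy of $K_{1,j+1}$ and $q-j-1$ isolated edges. Let every other class be a copy of $K_{1,q}$. Then $x(A)=x(B)=j$.

The $q^2$ lines that avoid $z$ contain one point of each class. They therefore become pairwise intersecting matchings. With positive probability $t=r$ and these matchings come first in the list, so that all of them are kept. Assume that this happens.

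Let $T\in\cF$ be disjoint from $A$. We show that $x(T)\ge j$; the argument for $B$ is the same. Delete the line $A\cup\{z\}$ to obtain $AG(2,q)$. The points represented by edges of $T$ meet every affine line, except possibly the $q$ remaining classes. Let $y_1,\ldots,y_q$ be the numbers of edges of $T$ in these classes. Adding one point from each class with $y_i=0$ gives a set of $q+\sum_i(y_i-1)^+$ points that meets every affine line. Hence $\sum_i(y_i-1)^+\ge q-1$.

Each class other than $B$ contributes at least $(y_i-1)^+$ to the excess of $T$. The class $B$ contributes at least $(y_i-1)^+-(q-j-1)$. So $x(T)\ge(q-1)-(q-j-1)=j$.
\end{proof}

Condition on a value of $(t,\cF_{\le j-1})$ as in Lemma \ref{plane}. Each of $A$ and $B$ comes first among the graphs of excess $j$ with positive probability, and is then kept. They cannot both be kept. So this value of $(t,\cF_{\le j-1})$ extends to at least two possible values of $(t,\cF_{\le j})$.

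For a possible value $\beta$ of $(t,\cF_{\le j})$, let $p_j(\beta)>0$ be the largest probability of a single value of $(t,\cF)$ that extends $\beta$. Then $\pi_j=\sum_\beta p_j(\beta)$. Also, $p_{j-1}(\beta')$ is the maximum of $p_j(\beta)$ over the extensions $\beta$ of $\beta'$. Since some $\beta'$ has two extensions, $\pi_{j-1}<\pi_j$.

Every subgraph of $K_t$ has excess less than $t^2$, so $\pi_j\ge\Pr(t^2\le j)\to1$. Finally, if $A$ is kept, then a minimal member of $\cF$ contained in $A$ is disjoint from $B$, and so it has excess at least $j$. Thus $\Pr(h(\cF)\ge j)>0$ for every $j$. This completes the proof of Theorem \ref{time}.

\section{Summary}\label{sec4}

Together with \cite{BCFMR} and \cite{BFMRS}, Theorem \ref{main} gives an exact description of the typical outcome for all $k\ll n^{5/12}$. In the critical window two smaller questions remain. The formula in the appendix is a sum over orderings, and we do not have a closed form even for the probability that $\cF$ consists of all graphs through one edge. Also, the bounds in Theorem \ref{time}(a) differ by a logarithmic factor. Our results do not address the range $k\gg n^{1/2}$, which is also studied in \cite{BFNP}.

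\appendix
\section{Appendix: The law of $\cF$}

Let $\cA$ be an intersecting family of nonempty subgraphs of $K_r$, and let $\cA_j$ be the set of its members of excess exactly $j$. Call $\cA$ \emph{admissible} if every nonempty $T\notin\cA$ is disjoint from some member of $\cA_{\le x(T)}$. For $T_1,\ldots,T_{i}\in\cA_j$, let $W_j(T_1,\ldots,T_i)$ be the sum of $w^{|T|}$ over the nonempty graphs $T\notin\{T_1,\ldots,T_i\}$ of excess $j$ that meet $T_1,\ldots,T_i$ and all members of $\cA_{\le j-1}$.

\begin{proposition}\label{law}
Let $r\ge2$. Then $\Pr(t=r,\cF=\cA)>0$ if and only if $\cA$ is admissible. In that case
\[
\Pr(t=r,\cF=\cA)=\frac{Z_r-1}{Z_1\cdots Z_r}\prod_{j:\,\cA_j\ne\es}\ \sum_{(T_1,\ldots,T_\ell)}\ \prod_{i=1}^{\ell}\frac{w^{|T_i|}}{W_j(T_1,\ldots,T_{i-1})},
\]
where the sum is over all orderings of $\cA_j$.
\end{proposition}

\begin{proof}
A rejected graph is disjoint from a kept graph that precedes it in the list, so $\cF$ is admissible. By the memoryless property, the next graph kept at excess $j$ is chosen from those still available with probability proportional to $w^{|T|}$. If $\cA$ is admissible, then no graph of excess $j$ is available once all of $\cA_{\le j}$ has been kept. This gives the formula, and all of its terms are positive.
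\end{proof}

\begin{corollary}
Let $k/n^{1/3}\to c\in(0,\infty)$, and let $\cB$ be any maximal intersecting family of subsets of $[\ell]$. With probability bounded away from zero, there are distinct vertices $z_1,\ldots,z_\ell$ such that
\[
\cI_k=\cH_{2\ell}\cup\big\{E:\{i:z_i\in E\}\in\cB\text{ and }E\text{ meets }E_1,\ldots,E_{2\ell}\big\}.
\]
\end{corollary}

\begin{proof}
Identify $[\ell]$ with a perfect matching $M$ of $K_{2\ell}$, and let $\cA=\{T:T\cap M\in\cB\}$. If $T\notin\cA$, then $M\sm T\in\cB$ by maximality. This is a member of $\cA_{\le0}$ that is disjoint from $T$. So $\cA$ is admissible, and the result follows from Theorem \ref{main} and Proposition \ref{law}.
\end{proof}

\begin{thebibliography}{9}
\bibitem{BFNP} P. Bennett, A. Frieze, A. Newman and W. Pegden, On the intersecting family process, \emph{Electron. J. Combin.} 31(4) (2024), \#P4.15; arXiv:2302.09050.
\bibitem{BCFMR} T. Bohman, C. Cooper, A. Frieze, R. Martin and M. Ruszink\'o, On randomly generated intersecting hypergraphs, \emph{Electron. J. Combin.} 10 (2003), \#R29.
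\bibitem{BFMRS} T. Bohman, A. Frieze, R. Martin, M. Ruszink\'o and C. Smyth, Randomly generated intersecting hypergraphs II, \emph{Random Structures Algorithms} 30 (2007), 17--34; arXiv:1605.07607.
\bibitem{BS} A. E. Brouwer and A. Schrijver, The blocking number of an affine space, \emph{J. Combin. Theory Ser. A} 24 (1978), 251--253.
\bibitem{EKR} P. Erd\H{o}s, C. Ko and R. Rado, Intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford Ser. (2)} 12 (1961), 313--320.
\bibitem{Jam} R. E. Jamison, Covering finite fields with cosets of subspaces, \emph{J. Combin. Theory Ser. A} 22 (1977), 253--266.
\bibitem{Pat} B. Patk\'os, On randomly generated non-trivially intersecting hypergraphs, \emph{Electron. J. Combin.} 17 (2010), \#R26.
\end{thebibliography}

\end{document}
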